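\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tz}{\tau^{\{0\}}}
\DeclareMathOperator{\sign}{sign}

\title{Conditioning real self-similar Markov processes\\ without renewal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kyprianou, Rivero and Satitkanitkul \cite{KRS} proved that, under a Cram\'er condition, a real self-similar Markov process can be conditioned to avoid the origin or to be absorbed there continuously, and that the result is an explicit Doob $h$-transform. Their argument uses Markov renewal theory to find the exact asymptotic probability of each conditioning event. We give a short proof that needs only the order of magnitude of these probabilities. After an Esscher transform, the conditioning becomes a bounded weight which, in the limit, does not depend on the order of the initial cycles of the underlying Markov additive process. A variance estimate shows that such a weight has no limiting effect. The argument covers both the spatial and the temporal conditionings, and it extends them to the lattice case.
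\end{abstract}

\section{Introduction}

A \emph{real self-similar Markov process} (rssMp) of index $\alpha>0$ is a standard Markov process $X=(X_t)_{t\ge0}$ on $\RR$, with laws $\PP_x$, such that $(cX_{c^{-\alpha}t})_{t\ge0}$ under $\PP_x$ has law $\PP_{cx}$ whenever $c>0$ and $x\ne0$. We give a simpler proof of the two main theorems of \cite{KRS}, which describe such a process conditioned to avoid the origin or to approach it.

By the work of Chaumont, Pant\'{\i} and Rivero \cite{CPR}, a rssMp is a time change of the signed exponential of a Markov additive process. We therefore begin with the standard facts about these processes that we use: the strong law of large numbers, the Esscher transform and the time change itself.

\subsection{Markov additive processes}\label{ss:MAP}

Let $(\xi,J)$ be a Markov additive process (MAP) of infinite lifetime, where $J$ is an irreducible Markov chain on $\{-1,1\}$. Thus $\xi$ evolves as a L\'evy process $\xi_i$ while $J=i$, and makes an additional independent jump, with a law depending on $i$, when $J$ leaves $i$. We encode the pair as
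\[
Y(u)=J(u)\ee^{\xi(u)},\qquad u\ge0,
\]
and write $\PP_x$ for its law when $Y(0)=x\neq0$. Its natural filtration, universally completed and made right-continuous, is $(\cG_u)_{u\ge0}$.

The matrix exponent $\boldsymbol F$ is defined by
\[
\EE_i\bigl[\ee^{z\xi(u)};J(u)=j\bigr]=\bigl(\ee^{u\boldsymbol F(z)}\bigr)_{i,j},\qquad i,j=\pm1,
\]
on the interval of real $z$ for which these expectations are finite. Let $\chi(z)$ be the leading eigenvalue of $\boldsymbol F(z)$, and let $(v_i(z))_{i=\pm1}$ be a strictly positive right eigenvector for it. The function $\chi$ is convex and $\chi(0)=0$. For this, and for the next two propositions, see \cite[Sections XI.2 and XIII.8]{Asm} and \cite[Section 3.1]{KKPW}. At an endpoint of the domain of $\chi$, the derivative is one-sided and may be infinite.

\begin{proposition}[Strong law]\label{p:slln}
If $\chi$ is defined at some non-zero point, then $\xi(u)/u\to\chi'(0)$ almost surely as $u\to\infty$.
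\end{proposition}

\begin{proposition}[Esscher transform]\label{p:esscher}
Suppose that $\chi(\theta)=0$ for some $\theta\ne0$, and put
\[
h(x)=v_{\sign(x)}(\theta)|x|^\theta,\qquad x\ne0.
\]
There are laws $\PP^\theta_x$ under which $(\xi,J)$ is a MAP of the same kind, with leading eigenvalue $\chi(\theta+\cdot)$, such that
\begin{equation}\label{com}
\EE_x[Z;T<\infty]=h(x)\,\EE^\theta_x\left[\frac{Z}{h(Y(T))};T<\infty\right]
\end{equation}
for every stopping time $T$ and every $\cG_T$-measurable $Z\ge0$.
\end{proposition}

Let $R_0=0$ and let $R_n$ be the time of the $2n$-th jump of $J$, so that $J(R_n)=J(0)$. The $n$-th \emph{cycle} is the piece of path
\[
\bigl(\xi(R_{n-1}+u)-\xi(R_{n-1}),\ J(R_{n-1}+u)\bigr),\qquad 0\le u\le R_n-R_{n-1}.
\]
Under each of $\PP_x$ and $\PP^\theta_x$ the cycles are independent and identically distributed, and they determine the path. In particular $\xi(R_n)$ is a random walk, whose first step we denote by $D$. If $\chi'(\theta)$ is finite, Proposition \ref{p:slln} shows that $\xi(R_n)/n$ has the finite limit $\chi'(\theta)\EE^\theta_x[R_1]$ under $\PP^\theta_x$. By the converse of Kolmogorov's strong law, we then have
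\begin{equation}\label{mean}
\EE^\theta_x|D|<\infty\qquad\text{and}\qquad \EE^\theta_x[D]=\chi'(\theta)\,\EE^\theta_x[R_1].
\end{equation}

\subsection{Real self-similar Markov processes}

For a Borel set $\Gamma$, let $\tau^\Gamma=\inf\{t\ge0:X_t\in\Gamma\}$. None of the statements below involves the path after time $\tz$, so we take the origin to be absorbing. Given a MAP, set
\[
I(u)=\int_0^u|Y(w)|^\alpha\,\dd w,\qquad \zeta=I(\infty),\qquad \varphi(t)=\inf\{u\ge0:I(u)>t\}.
\]
The following is the Lamperti--Kiu representation \cite[Theorem 6]{CPR}.

\begin{proposition}\label{p:LK}
For every MAP as above, the process given by $X_t=Y(\varphi(t))$ for $t<\zeta$ and $X_t=0$ for $t\ge\zeta$ is a rssMp of index $\alpha$, and $\tz=\zeta$. Every rssMp that is absorbed at the origin, and almost surely changes sign from each non-zero starting point, arises in this way.
\end{proposition}

As in \cite{KRS}, these are the processes that we consider. We regard $X$ as a function of its underlying MAP and use the symbol $\PP_x$ for both. Note that $\varphi(t)$ is a stopping time, finite exactly when $t<\zeta$, and that $\cF_t:=\sigma(X_s:s\le t)$ is contained in $\cG_{\varphi(t)}$.

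\section{Main results}

We work under the following hypothesis.

\begin{itemize}
\item[\bf (B)] There is a $\theta\ne0$ such that $\chi(\theta)=0$ and $0<|\chi'(\theta)|<\infty$.
\end{itemize}

Assumption (A) of \cite{KRS} asks for a root $\theta\ne0$ with $\chi'(\theta)$ finite, and for the MAP to be non-lattice. It implies (B). Indeed, suppose that $\chi'(\theta)=0$. Then $\EE^\theta_x[D]=0$ by \eqref{mean}, while \eqref{com} with $T=R_1$ gives $\EE^\theta_x[\ee^{-\theta D}]=1$. By strict convexity, $D=0$ almost surely. Now $D$ is the sum of four independent terms: two L\'evy processes evaluated at independent exponential times, and two jumps. All four must be constant, so the L\'evy processes vanish and the jumps cancel. Hence $\xi$ takes at most two values, and the MAP is lattice.

The next two results are Theorems 2.1 and 2.2 of \cite{KRS}, with (B) in place of (A).

\begin{theorem}\label{one}
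Assume {\rm(B)}. The formula
\begin{equation}\label{htransform}
\PP^\circ_x(A,\,t<\tz)=\EE_x\left[\frac{h(X_t)}{h(x)};A,\,t<\tz\right],\qquad t>0,\ A\in\cF_t,
\end{equation}
defines probability laws $\PP^\circ_x$, $x\ne0$, on paths absorbed at the origin, under which $X$ is a rssMp. Moreover, the following hold for all $x\ne0$, $t>0$ and $A\in\cF_t$.
\begin{enumerate}
\item[(a)] If $\theta>0$, then $\tz=\infty$ almost surely under $\PP^\circ_x$, and
\begin{equation}\label{avoid}
\lim_{a\to\infty}\PP_x\bigl(A,\,t<\tau^{(-a,a)^{\rm c}}\,\big|\,\tau^{(-a,a)^{\rm c}}<\tz\bigr)=\PP^\circ_x(A).
\end{equation}
\item[(b)] If $\theta<0$, then $\tz<\infty$ and $X_{\tz-}=0$ almost surely under $\PP^\circ_x$, and
\begin{equation}\label{absorb}
\lim_{a\to0}\PP_x\bigl(A,\,t<\tau^{(-a,a)}\,\big|\,\tau^{(-a,a)}<\infty\bigr)=\PP^\circ_x(A,\,t<\tz).
\end{equation}
\end{enumerate}
\end{theorem}

In the arXiv version of \cite{KRS}, the event $\{t<\tau^{(-a,a)}\}$ appears in the proof of (b) but is omitted from the statement. It cannot be dropped. Without it, and with $A$ the whole space, the left-hand side of \eqref{absorb} would equal $1$ for every $t$, whereas the right-hand side tends to $0$ as $t\to\infty$.

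When $\theta>0$, conditioning on a long lifetime leads to the same law as conditioning on a large maximum.

\begin{theorem}\label{two}
Assume {\rm(B)} with $\theta>0$. For all $x\ne0$, $t>0$ and $A\in\cF_t$,
\[
\lim_{s\to\infty}\PP_x(A\,|\,\tz>t+s)=\PP^\circ_x(A).
\]
\end{theorem}

\section{Remarks on earlier proofs and on the lattice case}

Results of this kind go back to Asmussen \cite{Asm82} and Bertoin and Doney \cite{BD} for random walks. See Rivero \cite{Riv} and Chaumont and Rivero \cite{CR} for positive self-similar Markov processes, and \cite{CPR} for stable processes of index $\alpha\in(1,2)$.

The proofs in \cite{KRS} first find an asymptotic equivalent for the probability of each conditioning event. For Theorem \ref{one} this involves the ladder height MAP, an analysis of creeping and the Markov renewal theorem. For Theorem \ref{two} it involves a moment recursion for $\zeta$, renewal arguments in the three cases $\theta<\alpha$, $\theta=\alpha$ and $\theta>\alpha$, and the monotone density theorem. The first step can be shortened by quoting the convergence of overshoots of MAPs \cite{DDK,DT}. The second can be shortened by following Alili and Woodford \cite{AW}, who use the cycles of Section \ref{ss:MAP} to bring in Goldie's implicit renewal theorem \cite{Gol}. In both cases the main work is then done by the quoted limit theorem, which needs a non-lattice hypothesis.

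Our proof uses no such limit theorem. It does not recover the exact asymptotics of \cite[Proposition 4.1 and Theorem 5.1]{KRS}, and in fact the first of these can fail under (B). For example, let $\xi$ be independent of $J$, and let it jump by $+1$ at rate $1$ and by $-1$ at rate $\ee$. Then (B) holds with $\theta=1$, and
\[
a\,\PP_1\bigl(\tau^{(-a,a)^{\rm c}}<\tz\bigr)=\ee^{\log a-\lceil\log a\rceil},\qquad a\ge1,
\]
has no limit as $a\to\infty$. Theorems \ref{one} and \ref{two} nevertheless apply.

The ingredients of our proof are classical. The Esscher transform is used as in \cite{KRS}. Proposition \ref{p:swap} is an asymptotic form of the Hewitt--Savage zero--one law \cite{HS}, and its proof is the familiar exchange of blocks. The bounds in Lemma \ref{l:lund} are of Lundberg type. Proposition \ref{p:zeta}(ii) is an instance of Grincevi\v{c}ius' theorem on atoms of perpetuities \cite{Gri}; see also \cite{BLM}. The final passage to complements is taken from \cite{KRS}, where it is attributed to \cite{Cha}. What we add is the observation that the symmetry of the cycles can replace renewal theory in these conditionings.

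\section{Exchanging cycles and the proof of Theorem \ref{one}}

From now on (B) is in force and $x\ne0$ is fixed. The letters $c$ and $C$ denote positive finite constants, which may change from line to line. Convexity of $\chi$ gives $\theta\chi'(0)<0<\theta\chi'(\theta)$. Hence, by Proposition \ref{p:slln},
\begin{equation}\label{drift}
\lim_{u\to\infty}\frac{\theta\xi(u)}{u}<0\quad\PP_x\text{-a.s.},\qquad\quad
\lim_{u\to\infty}\frac{\theta\xi(u)}{u}>0\quad\PP^\theta_x\text{-a.s.}
\end{equation}
It follows that, when $\theta>0$, the lifetime $\zeta$ is finite under $\PP_x$ and infinite under $\PP^\theta_x$. When $\theta<0$ the two laws change roles. In both cases $X_{\zeta-}=0$ under the law for which $\zeta$ is finite.

We treat the two signs of $\theta$ together. For $a>0$, let $\Gamma_a=(-a,a)^{\rm c}$ if $\theta>0$ and $\Gamma_a=(-a,a)$ if $\theta<0$, and put
\[
T_a=\inf\{u\ge0:Y(u)\in\Gamma_a\},\qquad W_a=\frac{a^\theta}{h(Y(T_a))}.
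\]
Both limits in Theorem \ref{one} are taken as $a^\theta\to\infty$, and then $T_a\to\infty$ because $\xi$ is locally bounded. By \eqref{drift}, each $T_a$ is finite under $\PP^\theta_x$, so \eqref{com} reads
\begin{equation}\label{weight}
\PP_x(B,\,T_a<\infty)=h(x)\,a^{-\theta}\,\EE^\theta_x[W_a;B],\qquad B\in\cG_{T_a}.
\end{equation}
Right-continuity gives $|Y(T_a)|^\theta\ge a^\theta$, and hence $W_a\le1/\min_i v_i(\theta)$. Up to time $T_a$, the conditioned law is therefore $\PP^\theta_x$ reweighted by a bounded random variable. The next proposition says when such a weight disappears in the limit.

A permutation $\pi$ of $\{1,\dots,n\}$ acts on paths by rearranging their first $n$ cycles, and this action preserves $\PP^\theta_x$. Call a family $(V_r)_{r>0}$ of random variables \emph{asymptotically symmetric} if, for every $n$ and every such $\pi$, we have $V_r\circ\pi-V_r\to0$ as $r\to\infty$, $\PP^\theta_x$-almost surely.

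\begin{proposition}\label{p:swap}
Let $(V_r)$ be asymptotically symmetric, with $0\le V_r\le C$ and $\liminf_{r\to\infty}\EE^\theta_x[V_r]>0$. If $B_r$ and $B$ are events such that $\ind_{B_r}\to\ind_B$, $\PP^\theta_x$-almost surely, then
\[
\lim_{r\to\infty}\frac{\EE^\theta_x[V_r;B_r]}{\EE^\theta_x[V_r]}=\PP^\theta_x(B).
\]
\end{proposition}

\begin{proof}
Put $Z=\ind_B-\PP^\theta_x(B)$. By the bounds on $V_r$ and its mean, it is enough to show that $\EE^\theta_x[V_rZ]\to0$. Every event can be approximated in measure by events depending on finitely many cycles, and the resulting error is uniform in $r$. So we may suppose that $B$ depends on the first $k$ cycles only.

Group the cycles into consecutive blocks of length $k$, and let $\pi_j$ exchange the first block with the $j$-th. The variables $Z_j=Z\circ\pi_j$, $j\ge1$, depend on different blocks, so they are independent. They are also centred and bounded by $1$ in absolute value. For each $j$, invariance of $\PP^\theta_x$ and bounded convergence give
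\[
\EE^\theta_x[V_rZ]=\EE^\theta_x[(V_r\circ\pi_j)Z_j]=\EE^\theta_x[V_rZ_j]+o(1),\qquad r\to\infty.
\]
Averaging over $j\le m$ and applying the Cauchy--Schwarz inequality, we get
\[
\limsup_{r\to\infty}\bigl|\EE^\theta_x[V_rZ]\bigr|\le C\,\EE^\theta_x\left|\frac{Z_1+\dots+Z_m}{m}\right|\le\frac{C}{\sqrt m}.
\]
Now let $m\to\infty$.
\end{proof}

The lower bound on the mean of $W_a$ comes from the finiteness of $\chi'(\theta)$.

\begin{lemma}\label{l:lund}
We have $\PP_x(T_a<\infty)\le Ca^{-\theta}$ for all $a>0$, and $\PP_x(T_a<\infty)\ge ca^{-\theta}$ whenever $a^\theta\ge|x|^\theta$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{weight}, since $W_a$ is uniformly bounded.

For the lower bound, let $S_n=\theta(\xi(R_n)-\xi(0))$. By \eqref{mean}, under $\PP^\theta_x$ this is a random walk with finite positive mean. It is therefore transient, and the measure $U=\sum_{n\ge0}\PP^\theta_x(S_n\in\cdot\,)$ is finite on $[-1,1]$. By the Markov property at the first visit, every interval of unit length has mass at most $U([-1,1])$. So an interval of length $\ell$ has mass at most $C(1+\ell)$.

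Put $y=\theta\log(a/|x|)\ge0$. For $K\ge1$, let $N$ be the first $n$ with $S_n\in(y,y+K]$. If $N=\infty$, then the walk crosses this interval in a single step. Hence
\begin{align*}
\PP^\theta_x(N=\infty)&\le\sum_{n\ge0}\PP^\theta_x(S_n\le y,\ S_{n+1}>y+K)\\
&=\EE^\theta_x\bigl[U\bigl((y+K-S_1,y]\bigr);S_1>K\bigr]\le C\,\EE^\theta_x[S_1;S_1>K].
\end{align*}
Fix $K$, independently of $a$, so that the last expression is at most $1/2$. On $\{N<\infty\}$ we have $Y(R_N)\in\Gamma_a$. Thus \eqref{com} with $T=R_N$, where $R_\infty=\infty$, gives
\[
\PP_x(T_a<\infty)\ge\PP_x(N<\infty)=\EE^\theta_x[\ee^{-S_N};N<\infty]\ge\tfrac12\ee^{-y-K}=ca^{-\theta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Let $\PP^\circ_x$ be the law of $X$ under $\PP^\theta_x$. By Propositions \ref{p:esscher} and \ref{p:LK}, these are the laws of a rssMp. Formula \eqref{htransform} is \eqref{com} with $T=\varphi(t)$. It determines $\PP^\circ_x$, because the events $A\cap\{t<\tz\}$ form a generating $\pi$-system for paths absorbed at the origin. The assertions about $\tz$ were noted after \eqref{drift}.

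Rearranging the first $n$ cycles changes neither their total duration nor their total increment. So a path and its image under $\pi$ coincide from time $R_n$ onwards. Once $a^\theta$ is large enough, $T_a>R_n$ for both paths, and then
\begin{equation}\label{same}
T_a\circ\pi=T_a,\qquad Y(T_a)\circ\pi=Y(T_a).
\end{equation}
Thus $(W_a)$, indexed by $r=a^\theta$, is asymptotically symmetric. It is uniformly bounded, and $\liminf\EE^\theta_x[W_a]>0$ by \eqref{weight} and Lemma \ref{l:lund}. For $A\in\cF_t$, the events
\begin{equation}\label{Ba}
B_a=A\cap\{\varphi(t)<T_a\}\in\cG_{T_a}
\end{equation}
increase to $A\cap\{t<\zeta\}$ as $a^\theta\to\infty$. By \eqref{weight} and Proposition \ref{p:swap},
\[
\PP_x(B_a\,|\,T_a<\infty)=\frac{\EE^\theta_x[W_a;B_a]}{\EE^\theta_x[W_a]}\longrightarrow\PP^\circ_x(A,\,t<\tz).
\]
This is \eqref{avoid} if $\theta>0$ and \eqref{absorb} if $\theta<0$. Indeed, in both cases the conditioning event is $\PP_x$-almost surely equal to $\{T_a<\infty\}$. On this event $\tau^{\Gamma_a}=I(T_a)$, so that $t<\tau^{\Gamma_a}$ if and only if $\varphi(t)<T_a$.
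\end{proof}

\section{Bounds on the lifetime and the proof of Theorem \ref{two}}

Suppose now that $\theta>0$. We show that a path which survives until time $s$ is very likely to reach a distance of order $s^{1/\alpha}$ from the origin. Stopping it there again produces a bounded weight, to which Proposition \ref{p:swap} applies. Write
\[
G_i(r)=\PP_i(\zeta>r),\qquad r\in\RR,\ i=\pm1,
\]
so that $\PP_y(\zeta>r)=G_{\sign(y)}(r/|y|^\alpha)$ by scaling.

\begin{proposition}\label{p:zeta}
The lifetime has the following properties.
\begin{enumerate}
\item[(i)] $\PP_x(\zeta>s)\ge cs^{-\theta/\alpha}$ for all large $s$.
\item[(ii)] The law of $\zeta$ under $\PP_x$ has no atoms.
\item[(iii)] $\PP_x(\zeta>s,\,T_a=\infty)\le Ca^\alpha s^{-1-\theta/\alpha}$ for all $a,s>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $\zeta>0$, there is a $\delta>0$ with $G_{\pm1}(\delta)\ge1/2$. Take $a=(s/\delta)^{1/\alpha}$. The strong Markov property at $T_a$ gives $\PP_x(\zeta>s)\ge\frac12\PP_x(T_a<\infty)$, and Lemma \ref{l:lund} applies.

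(ii) Let $m=\max_{s>0}\PP_x(\zeta=s)$. We have $\zeta=I(R_n)+|Y(R_n)/x|^\alpha\zeta_n$, where $\zeta_n$ is a copy of $\zeta$ independent of $\cG_{R_n}$. Hence $\PP_x(\zeta=s\,|\,\cG_{R_n})\le m$ for each $s$. Letting $n\to\infty$, martingale convergence gives $\ind_{\{\zeta=s\}}\le m$ almost surely. An atom would therefore force $m=1$. Then $\zeta$ would be a finite constant, contrary to (i).

(iii) For $b>0$, let $L_b$ be the total time that $|Y|$ spends in $[b,2b]$. By \eqref{drift} there is an $\ell>0$ such that
\[
\PP_{\pm1}\bigl(|Y(u)|<1/2\text{ for all }u\ge\ell\bigr)\ge1/2.
\]
By scaling, $\PP_y(L_b>\ell)\le1/2$ whenever $b\le|y|\le2b$. Apply the strong Markov property at the times when the accumulated occupation time first exceeds $0,\ell,2\ell,\dots$; at these times $|Y|\in[b,2b]$ by right-continuity. With Lemma \ref{l:lund}, this gives
\[
\PP_x(L_b>n\ell)\le2^{-n}\PP_x(L_b>0)\le2^{-n}\PP_x(T_b<\infty)\le C2^{-n}b^{-\theta},\qquad n\ge0.
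\]
Put $p=1+\theta/\alpha$, so that $\alpha-\theta/p=\alpha/p$. The last bound shows that $\|L_b\|_p\le Cb^{-\theta/p}$ in $L^p(\PP_x)$. On $\{T_a=\infty\}$, the range of $|Y|$ is covered by the intervals $[b_k,2b_k]$, where $b_k=2^{-k}a$ and $k\ge1$. By Minkowski's inequality,
\[
\bigl\|\zeta\ind_{\{T_a=\infty\}}\bigr\|_p\le\sum_{k\ge1}(2b_k)^\alpha\|L_{b_k}\|_p\le C\sum_{k\ge1}b_k^{\alpha/p}\le Ca^{\alpha/p}.
\]
Markov's inequality for the $p$-th moment completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Since $t$ is fixed, we may write $s$ in place of $t+s$. For $\varepsilon>0$, put
\[
a=a(s)=(\varepsilon s)^{1/\alpha},\qquad H_s=\{\zeta>s,\ T_a<\infty\}.
\]
By parts (i) and (iii) of Proposition \ref{p:zeta}, there is a constant $C_0$, independent of $\varepsilon$, such that
\begin{equation}\label{most}
\PP_x(H_s\,|\,\zeta>s)\ge1-C_0\varepsilon\qquad\text{for all large }s.
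\end{equation}
Fix $\varepsilon<1/C_0$. The strong Markov property at $T_a$ and \eqref{com} give, for $B\in\cG_{T_a}$,
\begin{equation}\label{weight2}
\PP_x(B\cap H_s)=h(x)\,a^{-\theta}\,\EE^\theta_x[V_s;B],\qquad\text{where}\quad
V_s=W_a\,G_{J(T_a)}\!\left(\frac{s-I(T_a)}{|Y(T_a)|^\alpha}\right).
\end{equation}

We check the hypotheses of Proposition \ref{p:swap}. The family $(V_s)$ is uniformly bounded because $(W_a)$ is. Taking $B$ to be the whole space in \eqref{weight2}, and using \eqref{most} and Proposition \ref{p:zeta}(i), we find that $\liminf_{s\to\infty}\EE^\theta_x[V_s]>0$.

Next, let $\pi$ rearrange the first $n$ cycles. For large $s$, by \eqref{same}, it leaves $Y(T_a)$, $J(T_a)$ and $W_a$ unchanged. It alters $I(T_a)$ by the finite amount $I(R_n)\circ\pi-I(R_n)$, which does not depend on $s$. Since $|Y(T_a)|^\alpha\ge\varepsilon s$, the change in the argument of $G_{J(T_a)}$ tends to zero. The functions $G_{\pm1}$ are bounded and monotone, and they are continuous by Proposition \ref{p:zeta}(ii) with $x=\pm1$. So they are uniformly continuous, and $(V_s)$ is asymptotically symmetric.

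With $B_a$ as in \eqref{Ba}, Proposition \ref{p:swap} and \eqref{weight2} now give $\PP_x(B_a\,|\,H_s)\to\PP^\circ_x(A)$. As $B_a\subseteq A$, it follows from \eqref{most} that
\[
\liminf_{s\to\infty}\PP_x(A\,|\,\zeta>s)\ge(1-C_0\varepsilon)\,\PP^\circ_x(A).
\]
Let $\varepsilon\to0$. The same inequality for the complement of $A$ gives the matching upper bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} L. Alili and D. Woodford. On the finiteness and tails of perpetuities under a Lamperti--Kiu MAP. \emph{J. Appl. Probab.} 58 (2021). arXiv:1811.10286.

\bibitem{Asm82} S. Asmussen. Conditioned limit theorems relating a random walk to its associate, with applications to risk reserve processes and the $GI/G/1$ queue. \emph{Adv. Appl. Probab.} 14 (1982), 143--170.

\bibitem{Asm} S. Asmussen. \emph{Applied Probability and Queues}, second edition. Springer, New York, 2003.

\bibitem{BD} J. Bertoin and R. A. Doney. On conditioning a random walk to stay nonnegative. \emph{Ann. Probab.} 22 (1994), 2152--2167.

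\bibitem{BLM} J. Bertoin, A. Lindner and R. Maller. On continuity properties of the law of integrals of L\'evy processes. In \emph{S\'eminaire de Probabilit\'es XLI}. Springer, Berlin, 2008. arXiv:math/0604551.

\bibitem{Cha} L. Chaumont. Conditionings and path decompositions for L\'evy processes. \emph{Stochastic Process. Appl.} 64 (1996), 39--54.

\bibitem{CPR} L. Chaumont, H. Pant\'{\i} and V. Rivero. The Lamperti representation of real-valued self-similar Markov processes. \emph{Bernoulli} 19 (2013), 2494--2523.

\bibitem{CR} L. Chaumont and V. Rivero. On some transformations between positive self-similar Markov processes. \emph{Stochastic Process. Appl.} 117 (2007), 1889--1909.

\bibitem{DDK} S. Dereich, L. D\"oring and A. E. Kyprianou. Real self-similar processes started from the origin. \emph{Ann. Probab.} 45 (2017), 1952--2003.

\bibitem{DT} L. D\"oring and L. Trottner. Stability of overshoots of Markov additive processes. arXiv:2102.03238.

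\bibitem{Gol} C. M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991), 126--166.

\bibitem{Gri} A. K. Grincevi\v{c}ius. On the continuity of the distribution of a sum of dependent variables connected with independent walks on lines. \emph{Theory Probab. Appl.} 19 (1974), 163--168.

\bibitem{HS} E. Hewitt and L. J. Savage. Symmetric measures on Cartesian products. \emph{Trans. Amer. Math. Soc.} 80 (1955), 470--501.

\bibitem{KKPW} A. Kuznetsov, A. E. Kyprianou, J. C. Pardo and A. R. Watson. The hitting time of zero for a stable process. \emph{Electron. J. Probab.} 19 (2014). arXiv:1212.5153.

\bibitem{KRS} A. E. Kyprianou, V. M. Rivero and W. Satitkanitkul. Conditioned real self-similar Markov processes. \emph{Stochastic Process. Appl.} 129 (2019), 954--977. Our references to statements follow arXiv:1510.01781.

\bibitem{Riv} V. Rivero. Recurrent extensions of self-similar Markov processes and Cram\'er's condition. \emph{Bernoulli} 11 (2005), 471--509.

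\end{thebibliography}

\end{document}
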